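\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}

\vspace*{2.5cm}

\begin{center}
{\Large \bf Sharp Limit on Spontaneous Parametric Down-Conversion
Experiments That Combine Which-Slit Detection
with Double-Slit Interference}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5ex}

\centerline{\bf Abstract}

\bigskip

The direction of an idler photon carries information about which slit its
signal partner enters. We determine how closely this information can approach
the duality bound when the source has width $w$ and the slits, separated by
$s$, are at distance $d$. At every visibility $0<V<1$, the least possible
shortfall is $(\sqrt2-1)^{4u}$, up to a power of $u=ws/\lambda d$. We construct
pump profiles that attain this rate and prove that none can exceed it. We also
find the sharp rates for two adjoining idler detectors and for any number of
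equally spaced slits.

\end{titlepage}

\newpage

Over the past three decades, spontaneous parametric down-conversion (SPDC) has
become a favored tool for probing complementarity. Typically the signal photon
meets a double slit, and the idler is used to infer which slit, $A$ or $B$, was
taken. If $V$ is the fringe visibility and $(1+D)/2$ is the probability of a
correct inference, then~\cite{jaeger,englert}
\begin{equation}
\label{eq-duality}
V^2+D^2\le 1.
\end{equation}
The effect of the pump size on $V$ has been measured~\cite{abouraddy}, and
apparent violations of~(\ref{eq-duality})~\cite{menzel12} have been traced to
unfair sampling~\cite{bolduc,menzel17}. A tight relation for many slits is
known~\cite{bagan}, and recent work treats other discrimination strategies and
noisy path markers~\cite{melo,siddiqui}. The tightness of these duality
relations rests on the freedom to choose the marker states and their
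measurement.

Altschul and Altschul~\cite{altschul} proposed an experiment with much less
freedom, in which the source is narrow and only the direction of the idler is
recorded. They gave design conditions under which they expected interference
to survive reliable identification of the slit. That outcome is excluded
by~(\ref{eq-duality}), but their design problem remains: how much of both can a
source of given width deliver? We shall show that this experiment always falls
short of~(\ref{eq-duality}), and we shall find the exact exponential rate at
which the shortfall can be removed. To our knowledge, this rate has not been
obtained before.

Everything depends on the single parameter
\begin{equation}
u=\frac{ws}{\lambda d},
\end{equation}
where $w$ is the source width, $d$ is the distance to the slits, $s$ is their
separation, and $\lambda$ is the wavelength. We use paraxial optics in one
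transverse dimension, narrow slits, and a thin crystal. The pair rate then
depends only on the deviation of the two directions from perfect opposition, as
is assumed in~\cite{altschul}. Let $q$ be the idler angle in units of $s/d$.
With a suitable origin for $q$, the idler amplitude is $\psi(q)$ if the signal
enters $A$ and $\psi(q+1)$ if it enters $B$, where
\begin{equation}
\psi(q)\propto\int_{-w/2}^{w/2}E(X)\,e^{i\pi X^2/\lambda d}\,
e^{-2\pi i qsX/\lambda d}\,dX
\end{equation}
and $E$ is the pump field. The available amplitudes are therefore the functions
with $\int|\psi|^2=1$ whose Fourier spectrum lies in an interval of length
$2\pi u$. (Moving the source multiplies $\psi$ by an unimportant linear phase.)
When every idler is counted and the best use is made of its direction,
\begin{equation}
V=\left|\int\psi^*(q)\psi(q+1)\,dq\right|,\qquad
D=\frac12\int\Bigl||\psi(q+1)|^2-|\psi(q)|^2\Bigr|\,dq.
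\end{equation}

Let $\delta(V,u)$ be the infimum of $1-D/\sqrt{1-V^2}$ over all pump fields
that give visibility $V$. Our main result is that for every $0<V<1$ and
$u>\frac12$,
\begin{equation}
\label{eq-main}
(u+2)^{-C}(\sqrt2-1)^{4u}\le\delta(V,u)\le4(n+1)(\sqrt2-1)^{2n},
\end{equation}
where $n$ is the largest integer below $2u$. Here and below, $C$ stands for
positive constants that depend only on $V$ and the number of slits. In
particular,
\begin{equation}
\label{eq-rate}
\ln\delta(V,u)=-4u\ln(1+\sqrt2)+O(\ln u).
\end{equation}

It is useful to write the shortfall as a sum of squares. For $0<r<1$, define
\begin{equation}
f(q)=\psi(q+1)-r\psi(q),\qquad g(q)=r\psi(q+1)-\psi(q),
\end{equation}
and put $V_r=2r/(1+r^2)$ and $D_r=(1-r^2)/(1+r^2)$. We multiply $\psi$ by
$e^{-i\theta q}$, with $|\theta|\le\pi$, to make the overlap that defines $V$
nonnegative. The spectrum then lies in $[-\tau,\tau]$, with $\tau=\pi(u+1)$.
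Answering ``$A$'' whenever $q$ is in a set $S$ succeeds with probability
$(1+D_S)/2$, where $D_S=\int_S(|\psi(q)|^2-|\psi(q+1)|^2)\,dq$. Expanding the
squares gives
\begin{equation}
\label{eq-squares}
\int_S|f|^2+\int_{S^c}|g|^2=(1+r^2)(1-V_rV-D_rD_S).
\end{equation}
If we choose $r$ so that $V_r=V$ and take the best $S$, this becomes
\begin{equation}
\label{eq-gap}
\int m^2\,dq=(1-r^2)\left(\sqrt{1-V^2}-D\right),\qquad m\equiv\min(|f|,|g|).
\end{equation}
So~(\ref{eq-duality}) is saturated only if each unit step in $q$ multiplies
$\psi$ by either $r$ or $1/r$.

We first construct the sources that give the upper bound in~(\ref{eq-main}).
Let $p(q)=\sum_{j=0}^nc_je^{i\pi jq}$ have mean square one over its period, and
let $\eta$ be the fraction of its power in $\frac12<q<\frac32$. The mean of
$p^*(q)p(q+1)$ is a real number $\gamma$, and $|\gamma|<1$ when
$\eta<\frac12$. For $-1<r<1$, consider $p(q+1)+rp(q)$. This describes $n+1$
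pump spots, spaced by $\lambda d/2s$, and they fit inside the source because
$n<2u$. Averaging over a period, we find the signed visibility and the
distinguishability
\begin{equation}
V=\frac{2r+(1+r^2)\gamma}{1+r^2+2r\gamma},\qquad
D\ge\frac{(1-r^2)(1-2\eta)}{1+r^2+2r\gamma}.
\end{equation}
The first expression increases from $-1$ to $1$ with $r$, and it satisfies
\begin{displaymath}
\sqrt{1-V^2}=\frac{(1-r^2)\sqrt{1-\gamma^2}}{1+r^2+2r\gamma}.
\end{displaymath}
Thus every visibility is available, with
\begin{equation}
\label{eq-comb}
D\ge(1-2\eta)\sqrt{1-V^2}.
\end{equation}
To get a normalizable amplitude, we multiply by $W(bq)$, where $W$ is a rapidly
decreasing function with compact spectrum. This gives the spots a width
proportional to $b$. As $b\to0$, the values of $V$ and $D$ tend to the period
averages, locally uniformly in $r$. By continuity, a vanishing adjustment of
$r$ restores the prescribed $V$ exactly.

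For $p$ we take the Chebyshev pattern of antenna theory~\cite{dolph}, a
multiple of $e^{i\pi nq/2}\,T_n(\sqrt2\cos\frac{\pi q}{2})$. This pattern has
modulus at most $1$ on $[\frac12,\frac32]$ and at least $\frac12(1+\sqrt2)^n$
at $q=0$. By the Cauchy-Schwarz inequality, its mean square is at least
$(1+\sqrt2)^{2n}/4(n+1)$. Hence $\eta\le2(n+1)(\sqrt2-1)^{2n}$,
and~(\ref{eq-comb}) gives the upper bound. (The bound is trivial whenever its
right side is at least $1$.)

The harder task is to show that no source does better. The closest results we
know, those of Baernstein~\cite{baernstein} and of Tikhonov and
Yuditskii~\cite{tikhonov}, concern functions that are themselves small on a
large set. They do not apply directly, since $\psi$ need not be small and the
set $S$ is arbitrary. We shall prove that for $\tau\ge\pi$ and every
square-integrable $\psi$ with spectrum in $[-\tau,\tau]$,
\begin{equation}
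\label{eq-key}
\int m^2\ge\tau^{-C}(\sqrt2-1)^{4\tau/\pi}\int|\psi|^2.
\end{equation}
With~(\ref{eq-gap}), this gives the lower bound in~(\ref{eq-main}).

Such a $\psi$ extends to an entire function of $z=x+iy$, with
$|\psi(z)|\le e^{\tau|y|}\sup_x|\psi(x)|$. For fixed $S$, the left side
of~(\ref{eq-squares}) is the sum of the contributions of the real and imaginary
parts of $\psi$, so we may assume that $\psi$ is real on the real axis and not
identically zero. Suppose that $\int m^2\le\epsilon^2\int\psi^2$ with
$0<\epsilon\le1$, and put
\begin{displaymath}
L=2+\ln(1/\epsilon),\qquad\ell=\ln(1/r).
\end{displaymath}
We shall bound $L$ in five steps.

First, we select an origin. Define
\begin{displaymath}
F(x)=\max_t\frac{\psi(t)^2}{(1+|t-x|)^2},\qquad
G(x)=\int\frac{m(t)^2\,dt}{(1+|t-x|)^2}.
\end{displaymath}
Since $\int G=2\int m^2\le2\epsilon^2\int F$, there is an $x_0$ with
$G(x_0)\le2\epsilon^2F(x_0)$. Let $t_0$ attain the maximum in $F(x_0)$. We move
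$t_0$ to the origin and rescale $\psi$. The inequality
$1+|a+b|\le(1+|a|)(1+|b|)$ then gives, on the real axis,
\begin{equation}
\label{eq-local}
|\psi(0)|=1,\qquad|\psi(t)|\le1+|t|,\qquad
\int\frac{m(t)^2\,dt}{(1+|t|)^2}\le2\epsilon^2.
\end{equation}

Second, we bound $m$ in the upper half-plane. With $k$ running over the
integers, let
\begin{equation}
U(z)=\ln\max\left\{\epsilon,\ \sup_kr^{|k|}|\psi(z+k)|\right\}.
\end{equation}
Locally only finitely many $k$ matter, so $U$ is continuous and subharmonic. It
is even in $y$, and $|U(z+1)-U(z)|\le\ell$. On the real axis,
$U(t)\le C+\ln(1+|t|)$ and $|fg|\le Cme^U$.

Let ${\cal P}$ denote the Poisson integral for the upper half-plane. The
product $fg$ has exponential type at most $2\tau$ and is bounded on the real
axis, so it obeys the standard inequality
$\ln|fg|\le2\tau y+{\cal P}[\ln|fg|]$~\cite{boas}. By Jensen's inequality,
${\cal P}[\ln m]\le\frac12\ln{\cal P}[m^2]$. From~(\ref{eq-local}) and
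\begin{displaymath}
\frac{y(1+|t|)^2}{(t-x)^2+y^2}\le2(1+|x|)^2(y+y^{-1}),
\end{displaymath}
we have ${\cal P}[m^2]\le C\epsilon^2(1+|x|)^2(y+y^{-1})$. Since
$m\le|fg|^{1/2}$ and $(1+|x|)^{1/2}\le Ce^{\ell|x|/4}$, it follows that for
$y>0$,
\begin{equation}
\label{eq-nu}
m(z)\le\nu(z)\equiv C\epsilon^{1/2}(y+y^{-1})^{1/4}
\exp\left\{\tau y+\tfrac12{\cal P}[U](z)+\tfrac14\ell|x|\right\}.
\end{equation}
We take $C\ge1$ here, so that $\nu\ge\epsilon$. The essential property of $\nu$
is
\begin{equation}
\label{eq-slow}
\nu(z\pm1)\le r^{-3/4}\nu(z).
\end{equation}
It changes more slowly than a function that is multiplied by $r^{\pm1}$ at each
step.

Third, we show that $\psi$ must dip to the level of $\nu$ at every height. Let
$K=1/(r^{3/4}-r)$. We claim that for each $y>0$ there is an $x\in[0,1]$ with
$|\psi(z)|\le K\nu(z)$.

Call $z$ a switching point if $|f(z)|=|g(z)|$. Because $(1-r^2)\psi=rf-g$, a
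switching point has $|\psi|\le\nu/(1-r)\le K\nu$. If the claim fails, the
segment $[0,1]+iy$ therefore has no switching point, and one of $|f|$ and $|g|$
is the smaller along the whole segment.

Suppose that $|g|$ is the smaller. Then $|g|\le\nu$ up to the first switching
point on the right. Wherever $|g(z)|\le\nu(z)$ and $|\psi(z)|>K\nu(z)$,
\begin{displaymath}
|\psi(z+1)|\ge r^{-1}(1-K^{-1})|\psi(z)|\ge r^{-3/4}|\psi(z)|>K\nu(z+1).
\end{displaymath}
The inequality $|\psi|>K\nu$ would thus propagate in unit steps from the
segment to that switching point, which is impossible. So there is no switching
point on the right, and $|\psi|$ grows without bound. This contradicts the
boundedness of $\psi$ on horizontal lines.

If instead $|f|$ is the smaller, we argue toward the left. Wherever
$|f(z-1)|\le\nu(z-1)$ and $|\psi(z)|>K\nu(z)$,
\begin{displaymath}
|\psi(z-1)|\ge r^{-1}(1-r^{-3/4}K^{-1})|\psi(z)|=r^{-3/4}|\psi(z)|>K\nu(z-1),
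\end{displaymath}
and we reach the same contradiction. This proves the claim.

Whichever of $|f|$ and $|g|$ is smaller, (\ref{eq-nu}) implies both
\begin{displaymath}
r|\psi(z+1)|\le|\psi(z)|+\nu(z)\quad\mbox{and}\quad
r|\psi(z)|\le|\psi(z+1)|+\nu(z).
\end{displaymath}
Iterating these and summing a geometric series by means of~(\ref{eq-slow}), we
get $r^{|k|}|\psi(z+k)|\le|\psi(z)|+C\nu(z)$ for all $k$. So for each $y>0$,
\begin{equation}
\label{eq-dip}
U(x+iy)\le C+\ln\nu(x+iy)\quad\mbox{for some }x\in[0,1].
\end{equation}

Fourth, we make the problem periodic. The function
\begin{equation}
H(z)=\max_k\left[U(z+k)-\ell\,{\rm Re}\,(z+k)^2\right]-\ln\epsilon
\end{equation}
is continuous, subharmonic, even in $y$, and of period $1$. It satisfies
$H(0)\ge L-2$, and the bound on the unit steps of $U$ gives
\begin{equation}
\label{eq-compare}
\left|H(z)-U(z)+\ln\epsilon-\ell y^2\right|\le2\ell\qquad(0\le x\le1).
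\end{equation}
On the whole real axis, therefore,
\begin{displaymath}
U(t)-\ln\epsilon-H(t)\le C\omega(t),\qquad
\omega(t)\equiv\min\{1+|t|,\ L+\ln(1+|t|)\}.
\end{displaymath}
The first entry in $\omega$ comes from the step bound, and the second from
$U(t)\le C+\ln(1+|t|)$ and $H\ge-2\ell$. For $0\le x\le1$ we have
$\omega(x+yt)\le1+(1+y)\omega(t)$, and also
$\int\omega(t)(1+t^2)^{-1}dt\le C\ln L$. Hence
${\cal P}[\omega](z)\le C(1+y)\ln L$. Combining this with~(\ref{eq-nu}),
(\ref{eq-dip}), and~(\ref{eq-compare}), we obtain for every $y>0$
\begin{equation}
\label{eq-min}
\min_x\left(H-\tfrac12{\cal P}[H]\right)(x+iy)\le\tau y+R(y),
\end{equation}
where
\begin{displaymath}
R(y)=C(1+y)\ln L+\ell y^2+\tfrac14\ln(y+y^{-1}).
\end{displaymath}

Fifth, we turn~(\ref{eq-min}) into a bound on $H(0)$. Define
\begin{equation}
v(z)=\begin{cases}
H(z)-\frac12{\cal P}[H](z),&y\ge0,\\[3pt]
\frac12{\cal P}[H](z^*),&y\le0.
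\end{cases}
\end{equation}
Both expressions equal $H/2$ on the real axis. On a circle centered at a real
point, the Poisson terms from the two halves cancel, so the mean of $v$ is half
the mean of $H$. Consequently $v$ is subharmonic everywhere.

Now regard $v$ as a function of $\zeta=e^{-2\pi iz}$. It is harmonic for
$|\zeta|<1$, the singularity at $0$ being removable, and it is bounded above by
$O(\ln^2|\zeta|)$ at infinity. The Hadamard representation for subharmonic
functions of order zero~\cite{hayman} gives
\begin{equation}
v(\zeta)=v(0)+\int_{|a|\ge1}\ln|1-\zeta/a|\,d\sigma(a),
\end{equation}
with $\sigma\ge0$ and $\int|a|^{-1/4}d\sigma<\infty$. Following the idea of
Beurling's projection theorem~\cite{beurling}, we move all the mass to the
negative axis, setting
\begin{displaymath}
\tilde v(\zeta)=v(0)+\int\ln\bigl|1+\zeta/|a|\bigr|\,d\sigma(a).
\end{displaymath}
Then $v(1)\le\tilde v(1)$ and $\tilde v(-\rho)\le\min_{|\zeta|=\rho}v$. The
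latter minimum is bounded by~(\ref{eq-min}), with $y=(\ln\rho)/2\pi$.

Let $\langle\,\cdot\,\rangle$ denote the average over real $t$ with probability
density $\sqrt2/[\pi(2+t^2)]$, and put $\rho=1+t^2$. The Poisson formula for a
logarithm gives
\begin{equation}
\bigl\langle\ln\bigl|1-\rho/|a|\bigr|\bigr\rangle=\ln(1+1/|a|),\qquad
\langle\ln\rho\rangle=2\ln(1+\sqrt2).
\end{equation}
Thus $\tilde v(1)=\langle\tilde v(-\rho)\rangle$. The integrations may be
interchanged because the integrand is at most $4(\rho/|a|)^{1/4}$. The averages
of $y$, $y^2$, and $\ln(y+y^{-1})$ are finite, so
\begin{equation}
L-2\le H(0)=2v(1)\le2\langle\tau y+R(y)\rangle
\le\frac{2\tau}{\pi}\ln(1+\sqrt2)+C\ln L.
\end{equation}
This forces $L\le C\tau$, and we may then replace $\ln L$ by $\ln\tau$. The
result is~(\ref{eq-key}), and the proof of~(\ref{eq-main}) is complete.

One might look for a loophole in the assumption of a thin crystal. Consider,
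then, any two-photon state whose signal passes an aperture of width $w$, and
any fixed measurement on the idler. Each outcome leaves the signal in a mixture
of states whose amplitudes $\psi_j(q)$ in the Fourier plane have spectra in the
same interval of length $2\pi u$. Let the double slit be scanned uniformly
across that plane, with the counts pooled and the fringes referred to its
center. Then $V=|\sum_j\int\psi_j^*(q)\psi_j(q+1)\,dq|$, while $D$ is at most
the sum of the contributions of the separate $\psi_j$. Summing the
unnormalized forms of~(\ref{eq-squares}) and~(\ref{eq-key}) over $j$ gives the
lower bound in~(\ref{eq-main}) again. In the scanned experiment, neither a
thick crystal nor a more elaborate idler measurement can evade it.

The proposal of~\cite{altschul} uses just two idler detectors, $\bar A$ and
$\bar B$. Let us enlarge them until they divide the far field at a single angle
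$q_0$, so that $S=(q_0,\infty)$, and let $\delta_2(V,u)$ be the corresponding
least shortfall. Denote by $\Lambda$ the largest fraction of its power that an
available amplitude can place in a unit interval. This is the leading prolate
spheroidal eigenvalue~\cite{slepian} at bandwidth parameter $\pi u/2$. It obeys
$\Lambda\le u$, and $1-\Lambda\sim2\pi\sqrt{2u}\,e^{-\pi u}$ for large
$u$~\cite{fuchs}. We find that
\begin{equation}
\label{eq-two}
(1-V)(1-\Lambda)\le\delta_2(V,u)\le C(1-\Lambda),
\end{equation}
the first inequality for all $u$ and the second for sufficiently large $u$.

To see this, define
\begin{equation}
\label{eq-chi}
\chi(q)=r\psi(q+1)+r\psi(q-1)-(1+r^2)\psi(q)=rf(q)-f(q-1)=g(q)-rg(q-1).
\end{equation}
The last two forms show that the power of $\chi$ outside $(q_0,q_0+1)$ is at
most $(1+r)^2$ times the left side of~(\ref{eq-squares}). This power is at
least $(1-\Lambda)\|\chi\|^2$. With $V_r=V$, we have
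$\|\chi\|\ge|\int\psi^*\chi|=(1-r^2)\sqrt{1-V^2}$. Therefore
\begin{displaymath}
\sqrt{1-V^2}-D_S\ge(1-\Lambda)(1-V^2)\frac{1-r}{1+r}
=(1-\Lambda)(1-V)\sqrt{1-V^2}.
\end{displaymath}

Conversely, let $\chi$ be the real prolate function concentrated on $(0,1)$,
and solve~(\ref{eq-chi}) for $\psi$. This divides the spectrum by
$2r\cos\xi-1-r^2$, where $\xi$ is the frequency, and does not enlarge the
source. We have $\|\chi\|\le4\|\psi\|$ and
\begin{displaymath}
f(q)=-\sum_{k\ge0}r^k\chi(q+1+k),\qquad g(q)=\sum_{k\ge0}r^k\chi(q-k).
\end{displaymath}
For $q_0=0$ and normalized $\psi$, it follows that
$1-V_rV-D_rD_S\le C(1-\Lambda)$, uniformly for $r$ in a compact subinterval of
$(0,1)$. In view of~(\ref{eq-duality}), the point $(V,D_S)$ tends uniformly to
$(V_r,D_r)$ as $u\to\infty$, so some such $r$ gives the prescribed visibility
exactly. Since $V_rV+D_r\sqrt{1-V^2}\le1$, that source has
$D_S\ge\sqrt{1-V^2}-C(1-\Lambda)$, which completes~(\ref{eq-two}). Its angular
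pattern is a row of geometrically decreasing peaks. The same two-valued
likelihood ratio is familiar from the staircase distributions of differential
privacy~\cite{geng}.

We can now put in numbers. The design of~\cite{altschul} has $w=25\lambda$ and
$s/d=12$ mrad, so $u=0.3$. The visibility is the modulus of an average of
$e^{i\xi}$ over $|\xi|\le\pi u$, so
\begin{eqnarray*}
V&\ge&\cos0.3\pi\approx0.59,\ {\rm but}\\
D_S&=&\int_{q_0}^{q_0+1}|\psi|^2\,dq\le0.3.
\end{eqnarray*}
Fringes will be seen, but two adjoining detectors will name the slit correctly
at most 65\% of the time. The design assumes an rms angular correlation
$\phi_0=2$ mrad. For an aperture of width $w$, Wirtinger's inequality requires
$\phi_0\ge\lambda/2w=20$ mrad.

A slightly wider source does much better. The best value of $1-2\eta$
in~(\ref{eq-comb}) is the top eigenvalue of the Toeplitz matrix of order $n+1$
with zero diagonal and entries $2\sin(\pi k/2)/\pi k$. At every visibility,
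$D/\sqrt{1-V^2}$ can thus be brought arbitrarily close to at least
\begin{eqnarray*}
2/\pi&\approx&0.637\quad\mbox{with two spots }(u>\tfrac12),\\
2\sqrt2/\pi&\approx&0.900\quad\mbox{with three spots }(u>1),\mbox{ and}\\
2(1+\sqrt{13})/3\pi&\approx&0.977\quad\mbox{with four spots }(u>\tfrac32).
\end{eqnarray*}
For comparison, a real Gaussian $\psi$ gives $D={\rm erf}\sqrt{\ln(1/V)}$, for
which the ratio is $0.84$ at $V=1/\sqrt2$.

The same question can be answered for $N\ge3$ slits of spacing $s$. Let
$\Psi(q)$ be the vector with components $\psi(q+j)$, $0\le j<N$. Let $e_j$ be
the coordinate vectors, and let $e=N^{-1/2}\sum_je_j$. The probability of
naming the slit, and the height of the principal maximum relative to coherent
illumination, are
\begin{equation}
P=\frac1N\int\max_j|\psi(q+j)|^2\,dq,\qquad
I=\frac1N\int|e\cdot\Psi(q)|^2\,dq,
\end{equation}
where the linear phase of $\psi$ is chosen to maximize $I$. Let $b_j$ have $1$
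in place $j$ and $r$ elsewhere. The matrix $M_j=e_je_j^T+\mu ee^T$, with
\begin{displaymath}
\mu=\frac{Nr}{(1-r)[1+(N-1)r]},
\end{displaymath}
has positive entries and satisfies $M_jb_j=b_j/(1-r)$. So $1/(1-r)$ is its
largest eigenvalue and is simple. Hence
\begin{equation}
\label{eq-Ngap}
\frac1{1-r}-P-\mu I
=\frac1N\int\min_j\Psi^\dagger\left(\frac1{1-r}-M_j\right)\Psi\,dq
\end{equation}
lies between two constant multiples of $\int m^2$, where $m(q)$ now denotes the
distance from $\Psi(q)$ to the nearest of the complex lines through the $b_j$.

The quantity $I_r=(e\cdot b_j)^2/|b_j|^2$ increases from $1/N$ to $1$ with $r$.
When $I=I_r$, the left side of~(\ref{eq-Ngap}) is $P_r-P$, with
$P_r=|b_j|^{-2}$. The resulting bound $P\le P_r$ is that of Bagan {\em et
al.}~\cite{bagan}. We shall show that for fixed $I=I_r$, with $0<r<1$,
\begin{equation}
\label{eq-Nrate}
\ln\inf(P_r-P)=-2Nu\ln\Gamma+O(\ln u),\qquad
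\Gamma=\tan\left(\frac\pi4+\frac\pi{4N}\right).
\end{equation}
Constants may now depend on $I$ in place of $V$.

For the lower bound, let $\alpha b_j$ and $\beta b_k$ be the nearest points to
$\Psi(q)$ and $\Psi(q+1)$, and put $\kappa=m(q)+m(q+1)$. The last $N-1$ entries
of $\alpha b_j$ agree with the first $N-1$ entries of $\beta b_k$ to within
$\kappa$. Since $N-1\ge2$, the truncations of $b_j$ and $b_k$ are linearly
independent unless $k\equiv j-1$ modulo $N$. If they are independent,
$|\alpha|+|\beta|\le C\kappa$. If $k\equiv j-1$, they are equal, and so are the
two omitted entries, and $|\alpha-\beta|\le C\kappa$. Either way,
\begin{equation}
\label{eq-rigid}
|\psi(q+N)-\psi(q)|\le C[m(q)+m(q+1)].
\end{equation}

Choose a rapidly decreasing $W$ with spectrum in $(-2\pi/N,2\pi/N)$ and
$\sum_kW(q+kN)=1$, and define
\begin{displaymath}
\psi_t(q)=\sum_kW(q+kN-t)\,\psi(q+kN).
\end{displaymath}
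Up to a phase factor, this is a polynomial in $e^{2\pi iq/N}$ of degree at most
$n=\lceil Nu\rceil+2$. We write $\psi_t(q)-\psi(q)$ as a weighted sum of the
differences $\psi(q+kN)-\psi(q)$, each of which has norm at most $C|k|\,\|m\|$
by~(\ref{eq-rigid}). Minkowski's inequality then gives
\begin{equation}
\label{eq-period}
\int dt\int_t^{t+2N}|\psi_t-\psi|^2\,dq\le C\int m^2.
\end{equation}

The $b_j$ are the columns of an invertible circulant matrix, so there is a
polynomial $\chi$, with the same frequencies, such that
\begin{equation}
\label{eq-circ}
\psi_t(q)=(1-r)\chi(q)+r\sum_{j=0}^{N-1}\chi(q+j).
\end{equation}
The vector $\Psi_t(q)$ formed from $\psi_t$ is $\sum_j\chi(q+j)b_j$. Its
squared distance $m_t(q)^2$ from the nearest line is therefore comparable to
the sum of the $|\chi(q+j)|^2$ with the largest omitted. Thus the power of
$\chi$ on a subset of measure $N-1$ of a period is at most
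$C\int_t^{t+1}m_t^2$. By Chebyshev's inequality,
$|\chi|^2\le Cn\int_t^{t+1}m_t^2$ except on a set of measure at most $1+1/n$
per period.

The sharp Remez inequality~\cite{tikhonov} states that a polynomial of degree
$n$, bounded by $1$ on the unit circle outside a set of measure
$\vartheta<2\pi$, is bounded on the whole circle by
$T_n(\sec\frac\vartheta4)$. For $\vartheta=2\pi(1+1/n)/N$, this is at most
$\tan^n(\frac\pi4+\frac\vartheta8)\le C\Gamma^n$. Since
$m_t\le m+|\Psi_t-\Psi|$, we obtain
\begin{displaymath}
\int_t^{t+1}|\psi|^2\le Cn\Gamma^{2n}
\left(\int_t^{t+1}m^2+\int_t^{t+2N}|\psi_t-\psi|^2\right).
\end{displaymath}
Integrating over $t$ and using~(\ref{eq-period}) gives
$1\le Cn\Gamma^{2n}\int m^2$, as required.

For the upper bound, let $n$ be the largest integer below $Nu$, and insert
\begin{displaymath}
\chi(q)=e^{i\pi nq/N}\,T_n\left(\frac{\cos(\pi q/N)}{\cos(\pi/2N)}\right)
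\end{displaymath}
in the right side of~(\ref{eq-circ}), with a parameter $r'$ near $r$. Here
$|\chi|\le1$ on $[\frac12,N-\frac12]$ and $\chi(0)\ge\frac12\Gamma^n$. With a
sufficiently broad envelope, the earlier estimate shows that~(\ref{eq-Ngap}),
evaluated at $r'$, is at most $Cn\Gamma^{-2n}$. Optimizing the linear phase
raises $I$ by at most a constant times this amount, because~(\ref{eq-Ngap}) is
nonnegative for every phase. As $\int m^2\to0$, the value of $I$ tends to
$I_{r'}$ uniformly in $r'$. For large $u$ we can therefore choose $r'$ so that
$I=I_r$ exactly. Then
\begin{displaymath}
P\ge\frac1{1-r'}-\mu(r')I_r-Cn\Gamma^{-2n}\ge P_r-Cn\Gamma^{-2n},
\end{displaymath}
where the last step uses the largest eigenvalue of $M_j$ at $r'$. This
proves~(\ref{eq-Nrate}). The exponent $2N\ln\Gamma$ agrees with~(\ref{eq-rate})
at $N=2$, equals $3\ln3$ at $N=3$, and decreases to $\pi$ as $N\to\infty$.

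Three qualifications should be noted. We have not determined the power of $u$
in~(\ref{eq-main}). The lower bound is not claimed at $V=0$ or $V=1$. Finally,
the rates~(\ref{eq-rate}) and~(\ref{eq-Nrate}) are reached with ever narrower
pump spots, and so with an angular spread that a real crystal will eventually
limit. Such a restriction leaves the lower bounds intact, but we have not found
the best rate under it.

In summary, the direction of the idler can never saturate the duality relation
at $0<V<1$ for a source of finite width. To come within a small fraction
$\delta$ of the bound, the least source width that suffices is
\begin{equation}
w=\frac{\lambda d}{s}\,
\frac{\ln(1/\delta)+O(\ln\ln(1/\delta))}{4\ln(1+\sqrt2)},
\end{equation}
with a leading term that is the same at every such visibility. With two
adjoining detectors, $4\ln(1+\sqrt2)\approx3.53$ is replaced by $\pi$.

\end{document}
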